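\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title{Convex mean curvature flow solitons and the failure of Huisken's theorem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The classification of self-shrinkers begins with a theorem of Huisken \cite{huisken}: for $n\ge 2$, a closed self-shrinker in $\mathbb{R}^{n+1}$ whose mean curvature does not change sign is a round sphere. Together with its non-compact version, this theorem underlies the description of generic singularities by Colding and Minicozzi \cite{CM}. Brendle \cite{brendle} proved that in $\mathbb{R}^3$ the sign condition can be replaced by embeddedness and genus zero. Other closed self-shrinkers do exist, see for instance \cite{angenent}, \cite{DK}, but their mean curvature necessarily changes sign.

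Al\'\i as, de Lira and Rigoli \cite{ALR} carried the self-shrinker equation over to Riemannian manifolds by replacing the position vector with a vector field $X$. In the following definition, ${\bf H}$ is the non-normalized mean curvature vector.

\begin{definition}\label{def}
{\rm (\cite{ALR}.)} An immersed hypersurface $M^n$ of $\bar M^{n+1}$ is a \emph{mean curvature flow soliton} for the vector field $X$, with constant $c\in\mathbb{R}$, if
\begin{equation}\label{soliton}
{\bf H}=c\,X^\perp .
\end{equation}
\end{definition}

For closed conformal $X$ this equation has been studied in \cite{ALR}, \cite{CMR}, \cite{MRSS}, and analogous equations for other speeds in \cite{GM}, \cite{fong}. One of the main classification results of \cite{ALR}, Theorem 9.2, extends Huisken's argument to ambient spaces of constant curvature $\bar\kappa\ge0$. It shows in particular that a closed soliton in the sphere with nowhere vanishing mean curvature is totally umbilical. The proof applies the maximum principle to $|A|^2/H^2$. The ambient curvature enters through the term $2\bar\kappa(n|A|^2-H^2)/H^2$, which has the wrong sign when $\bar\kappa<0$. Gao and Ma \cite{GM} proved uniqueness of closed strictly convex solutions in the hemisphere for a class of speeds, but their result in negative curvature concerns the Gauss curvature in $\mathbb{H}^3$. To our knowledge, it was not known whether Huisken's theorem holds in hyperbolic space, even for convex hypersurfaces.

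In this paper we show that it does not. Let $t$ be the distance from a point of $\mathbb{H}^{n+1}$, $n\ge2$, let $X=\sinh t\,\partial_t$, and set
\begin{equation}\label{cstar}
c_*=-\frac n2\sqrt{n(n+2)} .
\end{equation}
We prove that \emph{for every $c<0$ other than $c_*$ there is a closed, embedded, strictly convex soliton which is not a geodesic sphere}. Moreover, the number of non-congruent closed mean convex solitons tends to infinity as $c\to0$.

The value $c_*$ is the first one, as $c$ increases, at which the spherical soliton becomes degenerate, so examples with $c$ close to $c_*$ are to be expected from bifurcation theory. The unexpected range is $c<c_*$. There the spherical soliton is non-degenerate, and after rescaling the ambient space becomes Euclidean as $c\to-\infty$. Huisken's theorem is therefore destroyed by an arbitrarily small negative curvature, although it survives every positive one.

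Our solitons are hypersurfaces of revolution and are found by shooting. This method goes back, for self-shrinkers, to Angenent \cite{angenent}. Cheng, Lai and Wei \cite{CLW} used it to find non-round convex $\lambda$-hypersurfaces in Euclidean space. The new ingredients here are a conservation law along the profile curve, which is a first order form of Huisken's quotient argument, and an estimate that is uniform in $n$ and $c$. Together they decide the outcome of the shooting and keep the profile convex.

\

\noindent{\bf Plan of the paper.}
Section \ref{sec-rev} fixes the notation and describes the spherical soliton. In Section \ref{sec-eq} we derive the equations satisfied along the profile of a soliton of revolution. The basic one is the identity (\ref{key}) of Proposition \ref{prop-eq}.

In Section \ref{sec-graphs} we shoot from the axis. This gives Theorem \ref{thm-mult}, on the number of mean convex solitons, and Corollary \ref{cor-oblate}, which provides a strictly convex soliton flattened at the poles for each $c_*<c<0$.

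Section \ref{sec-prolate} is the main part of the paper. Shooting from the equator, we obtain in Theorem \ref{thm-prolate} a strictly convex elongated soliton for each $c<c_*$. The uniform estimate mentioned above is Lemma \ref{lem-est}.

In Section \ref{sec-final} these results are collected in Theorem \ref{main} and compared with the other space forms in Corollary \ref{cor-forms}. Proposition \ref{prop-limit} explains how they are compatible with the Euclidean theorem: as $c\to-\infty$ the rescaled solitons open up into the shrinking cylinder. We do not classify the convex solitons, and we do not decide the single case $c=c_*$.

\section{Solitons of revolution in hyperbolic space}\label{sec-rev}

Throughout the paper $n\ge2$. We fix $o\in\mathbb{H}^{n+1}$ and write $\mathbb{H}^{n+1}\backslash\{o\}=(0,\infty)\times_{\sinh t}\mathbb{S}^n$. We set
\[
\varphi=\cosh t,\qquad X=\bar\nabla\varphi=\sinh t\,\partial_t,\qquad C=-c>0 .
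\]
The solitons (\ref{soliton}) are the critical points of the weighted area $\int e^{-C\varphi}\,{\rm d}M$. A hypersurface is called \emph{strictly convex} if all its principal curvatures are positive for a suitable unit normal.

\begin{remark}
No other choice of $X$ and $c$ is relevant to Huisken's theorem. If ${\bf H}$ never vanishes on a closed soliton, then $X$ is transversal to it, so the soliton covers a leaf of the foliation orthogonal to $X$. Among the closed conformal fields of $\mathbb{H}^{n+1}$, only the multiples of the fields $\sinh t\,\partial_t$ have compact leaves. Evaluating {\rm(\ref{soliton})} at a point farthest from $o$ then gives $c<0$.
\end{remark}

\begin{example}\label{ex-sphere}
The geodesic sphere of radius $t$ centered at $o$ is a soliton exactly when the soliton function
\[
\zeta=n\cosh t-C\sinh^2t
\]
vanishes. This function has a single zero $t_0>0$. It is positive on $(0,t_0)$ and negative on $(t_0,\infty)$. Since $C=n\cosh t_0/\sinh^2t_0$ is strictly decreasing in $t_0$, and equals $-c_*$ when $\sinh^2t_0=2/n$, we have
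\begin{equation}\label{threshold}
c<c_*\iff \sinh^2t_0<\frac2n,\qquad\quad c>c_*\iff \sinh^2t_0>\frac2n .
\end{equation}
\end{example}

Fix a geodesic through $o$, which we call the \emph{axis}, and let $\theta\in[0,\pi]$ be the angle at $o$ with one of its two rays. A hypersurface invariant under the group $O(n)$ of rotations about the axis is generated by a \emph{profile} curve $\gamma$ in the hyperbolic half-plane with metric ${\rm d}t^2+\sinh^2t\,{\rm d}\theta^2$. The orbit through a point is a sphere of radius
\[
r=\sinh t\,\sin\theta .
\]
We parametrize $\gamma$ by arclength $\sigma$ and denote $d/d\sigma$ by a prime. Let $T=\gamma'$, and let $N$ be the unit normal for which $(T,N)$ is oriented as $(-\partial_\theta,\partial_t)$. Define $\xi,\nu,p,\lambda,k$ by
\begin{equation}\label{defs}
X=\xi\,T+\nu\,N,\qquad \bar\nabla r=r\,(-p\,T+\lambda\,N),\qquad \bar\nabla_TN=k\,T .
\end{equation}
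Thus
\[
\varphi'=\xi,\qquad \theta'=-\frac{\nu}{\sinh^2t},\qquad r'=-pr .
\]
The principal curvatures are $k$, along the profile, and $\lambda$, with multiplicity $n-1$. Equation (\ref{soliton}) becomes
\begin{equation}\label{ode}
H:=k+(n-1)\lambda=C\nu .
\end{equation}

This is a second order ordinary differential equation for $\gamma$, regular where $r>0$. We shall use two standard facts about it. First, by uniqueness, a profile that meets the ray $\theta=\pi/2$ orthogonally is symmetric with respect to that ray. Second, the axis is a regular singular locus. From each of its points, including $o$, there issues a unique profile that generates a smooth hypersurface, and this profile depends smoothly on the point.

\section{Some fundamental equations along the profile}\label{sec-eq}

We introduce the functions
\begin{equation}\label{defs2}
\delta=\lambda-k,\qquad K=k\lambda,\qquad y=\xi K-\nu p\,\delta,\qquad w=r^{n-1}e^{-C\varphi}.
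\end{equation}
The zeros of $\delta$ are the umbilical points, and $w$ is the density of the weighted area.

\begin{proposition}\label{prop-eq}
Along the profile of a soliton of revolution, where $r>0$, we have
\begin{align}
&\xi'=\nu\delta-\xi p, && \nu'=k\xi, \label{eq1}\\
&p'=K-1+p^2, && \lambda'=p\,\delta, \label{eq2}\\
&\delta'=np\,\delta-C\xi k, && K'=Cy+2kp\,\delta, \label{eq3}
\end{align}
and
\begin{equation}\label{key}
(wy)'=w\,\nu\,\delta\,(1-2p^2).
\end{equation}
\end{proposition}

\noindent\emph{Proof.} In the half-plane, both $f=\varphi$ and $f=r$ satisfy $\bar\nabla^2f=f\,\langle\cdot,\cdot\rangle$. Hence
\[
(Tf)'=f-k\,Nf,\qquad (Nf)'=k\,Tf .
\]
For $f=r$ these equations give (\ref{eq2}). For $f=\varphi$ they give $\nu'=k\xi$ and $\xi'=\varphi-k\nu$. The relation $\langle\bar\nabla\varphi,\bar\nabla r\rangle=\varphi r$ reads $\varphi=\nu\lambda-\xi p$, and (\ref{eq1}) follows.

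Differentiating (\ref{ode}) we obtain
\[
k'=C\xi k-(n-1)p\,\delta .
\]
This gives the formula for $\delta'$. Using $C\xi K=Cy+Hp\,\delta$, it also gives
\[
K'=C\xi K-(n-1)\lambda p\,\delta+kp\,\delta=Cy+2kp\,\delta .
\]
Finally,
\begin{align*}
y'&=(\nu\delta-\xi p)K+\xi(Cy+2kp\,\delta)-k\xi p\,\delta-\nu\delta(K-1+p^2)-\nu p\,(np\,\delta-C\xi k)\\
&=C\xi y+\xi p\,(-K+k\delta+Hk)+\nu\delta\big(1-(n+1)p^2\big).
\end{align*}
Since $-K+k\delta+Hk=(n-1)K$, we arrive at
\begin{equation}\label{yprime}
y'=\big(C\xi+(n-1)p\big)y+\nu\delta\,(1-2p^2).
\end{equation}
This is (\ref{key}), because $w'/w=-(n-1)p-C\xi$. \hfill$\square$

\begin{remark}
One has $H^2(\lambda/H)'=-Cy$, so $y$ measures the variation of the quotient of principal curvatures. In a space of constant curvature $\bar\kappa$ the same computation gives $(wy)'=-w\nu\delta\,(\bar\kappa+2p^2)$. Now $wy$ vanishes on the equator and at the poles of a closed symmetric soliton. For $\bar\kappa\ge0$ this is impossible if $\nu$ and $\delta$ have strict signs in between. For $\bar\kappa<0$ the part of the profile near the equator, where $p$ is small, can balance the part near the pole.
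\end{remark}

\section{Radial graphs and a multiplicity result}\label{sec-graphs}

Let $u=\log\tanh(t/2)\in(-\infty,0)$, so that ${\rm d}u={\rm d}t/\sinh t$, and let $u_0$ correspond to $t_0$. Define
\[
Z=n\log\sinh t-C\cosh t .
\]
Then $dZ/du=\zeta$, and $e^Z$ tends to zero at both ends of $(-\infty,0)$. Up to a constant factor, the weighted area generated by a profile is $\int e^Z\sin^{n-1}\theta\,\sqrt{{\rm d}u^2+{\rm d}\theta^2}$. Hence a radial graph $u=u(\theta)$ is a soliton if and only if
\begin{equation}\label{graph}
\frac{u_{\theta\theta}}{1+u_\theta^2}+(n-1)\cot\theta\;u_\theta=\zeta(u).
\end{equation}
On such a graph $\nu$ does not vanish, so it is mean convex by (\ref{ode}).

For $a>0$ let $u^a$ be the regular solution of (\ref{graph}) that leaves the axis at the point $t=a$, $\theta=0$.

\begin{lemma}\label{lem-global}
The solution $u^a$ is defined on $[0,\pi/2]$. If $a\ne t_0$, the zeros of $u^a_\theta$ in $[0,\pi/2]$ are simple.
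\end{lemma}

\noindent\emph{Proof.} By (\ref{graph}), the function $E=e^{Z(u)}/\sqrt{1+u_\theta^2}$ satisfies
\[
E_\theta=(n-1)\cot\theta\;u_\theta^2\,E\ge0\quad\mbox{on }(0,\pi/2].
\]
So $E\ge e^{Z(u(0))}$. This confines $u$ to a compact subset of $(-\infty,0)$ and bounds $u_\theta$, which proves the first claim. At a multiple zero of $u_\theta$ we would have $\zeta(u)=0$, and then $u\equiv u_0$ by uniqueness. \hfill$\square$

\begin{lemma}\label{lem-small}
If $a>0$ is sufficiently small, then $u^a_\theta>0$ on $(0,\pi/2]$.
\end{lemma}

\noindent\emph{Proof.} As $a\to0$ the profiles converge smoothly, on bounded intervals of arclength, to the ray $\theta=\pi/2$, which generates a totally geodesic soliton. The normal component of their derivative with respect to $a$ at $a=0$ is a smooth function $\psi(t)$ with $\psi(0)=1$. Thus, on compact subsets of $\{t>0\}$, the profiles are given by
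\[
\theta=\frac\pi2-a\chi+o(a),\qquad \chi=\frac{\psi}{\sinh t}.
\]
Linearizing at $\theta=\pi/2$ the Euler--Lagrange equation for graphs $\theta=\theta(u)$, we get
\[
(e^Z\chi_u)_u=-(n-1)\,e^Z\chi .
\]
Moreover $e^Z\chi_u=O(t^{n-1})\to0$ as $t\to0$.

Suppose that $\chi>0$ everywhere. Then $e^Z\chi_u\le-\varepsilon<0$ for $t\ge1$, that is,
\[
\frac{d\chi}{dt}\le-\varepsilon\,\frac{e^{C\cosh t}}{\sinh^{n+1}t},
\]
which is incompatible with $\chi>0$. So $\chi$ has a zero, necessarily simple, and $\chi(t_1)<0$ for some $t_1$. For small $a$ the profile therefore meets $\theta=\pi/2$ within arclength $t_1+1$.

It remains to see that $t$ increases along this arc. We have $nu_{\theta\theta}(0)=\zeta>0$. As long as $t<t_0$, the function $u_\theta$ cannot have a first positive zero, since there $u_{\theta\theta}=\zeta>0$. For small $a$ this covers the arclength interval $[0,t_0/2]$. On the rest of the arc, $t$ has positive derivative because of the $C^1$ convergence to the ray. \hfill$\square$

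\begin{theorem}\label{thm-mult}
Let $c<0$, and let $j\ge1$ be an integer such that
\begin{equation}\label{mucond}
\mu:=2n+n\sinh^2t_0>2j\,(2j+n-1).
\end{equation}
Then there is a closed embedded soliton $M_j\subset\mathbb{H}^{n+1}$ with $H>0$, which is a radial graph invariant under $O(n)\times\mathbb{Z}_2$, and on which the critical set of $t$ has exactly $2j+1$ components. The solitons $M_j$ are pairwise non-congruent and none of them is a geodesic sphere. The number of integers $j$ satisfying {\rm(\ref{mucond})} is asymptotic to $n^{3/2}/(2|c|)$ as $c\to0$.
\end{theorem}

\noindent\emph{Proof.} Using $C\sinh^2t_0=n\cosh t_0$ we find $d\zeta/du=-\mu$ at $u_0$. Hence, as $a\to t_0$, the quotient $(u^a-u_0)/(u^a(0)-u_0)$ converges in $C^1[0,\pi/2]$ to the regular solution of
\[
v_{\theta\theta}+(n-1)\cot\theta\;v_\theta+\mu v=0,\qquad v(0)=1 .
\]
The function $z=v_\theta/\sin\theta$ is a regular solution of
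\[
z_{\theta\theta}+(n+1)\cot\theta\;z_\theta+(\mu-n)z=0 .
\]
For $\mu=2j(2j+n-1)$ such a solution is an odd Gegenbauer polynomial of degree $2j-1$ in $\cos\theta$, and it has $j$ zeros in $(0,\pi/2]$. By (\ref{mucond}) and Sturm's comparison theorem, $z$ changes sign at least $j$ times in $(0,\pi/2)$.

Let $\mathcal{A}_j$ be the set of $a\in(0,t_0)$ for which $u^a_\theta$ has at least $j$ zeros in $(0,\pi/2)$. It is open by Lemma \ref{lem-global}, and we have just seen that it contains all $a<t_0$ close to $t_0$. By Lemma \ref{lem-small}, $a_j=\inf\mathcal{A}_j$ is positive, so $a_j\notin\mathcal{A}_j$.

Let $a\to a_j$ within $\mathcal{A}_j$. The zeros of $u^{a_j}_\theta$ are simple, so the zeros of $u^a_\theta$ can neither merge nor tend to $0$. Hence $u^{a_j}_\theta$ has at least $j$ zeros in $(0,\pi/2]$. It follows that it has exactly $j-1$ zeros in $(0,\pi/2)$ and that it vanishes at $\pi/2$. Reflection across $\theta=\pi/2$ gives $M_j$. The critical set of $t$ consists of the two poles, the equator and $2(j-1)$ further parallels.

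To prove non-congruence, we observe that a closed soliton determines the point $o$. Suppose that it solves (\ref{soliton}), with the same $c$, for the fields $\bar\nabla\varphi$ and $\bar\nabla\tilde\varphi$ centered at $o$ and $\tilde o$. Then $\bar\nabla(\varphi-\tilde\varphi)$ is tangent to the soliton, so it vanishes where $\varphi-\tilde\varphi$ is maximal on the soliton. The equality $\bar\nabla\varphi=\bar\nabla\tilde\varphi$ at one point forces $o=\tilde o$. Therefore a congruence between two of the $M_j$ fixes $o$ and preserves the number $2j+1$. The same observation shows that no $M_j$ is a geodesic sphere: a spherical soliton must be centered at $o$, because rotations about its center preserve it.

The last assertion follows from $\sinh t_0\sim n/|c|$ as $c\to0$. \hfill$\square$

\vspace{3mm}

By (\ref{threshold}), condition (\ref{mucond}) holds for $j=1$ precisely when $c>c_*$. The corresponding soliton is more than mean convex.

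\begin{corollary}\label{cor-oblate}
If $c_*<c<0$, the soliton $M_1$ is strictly convex, and $k>\lambda>0$ away from its poles.
\end{corollary}

\noindent\emph{Proof.} On $M_1$ we have $u_\theta>0$ for $0<\theta<\pi/2$. Parametrize this arc by $\sigma\in[0,\ell]$, from the equator to the pole. Both $t$ and $r$ decrease, so $\xi<0$ and $p>0$ on $(0,\ell)$. At the pole $k=\lambda=H/n>0$.

Let $(\sigma_0,\ell]$ be the largest subinterval of $(0,\ell]$ on which $k>0$. By (\ref{eq3}),
\[
(r^n\delta)'=-C\xi k\,r^n>0\quad\mbox{on }(\sigma_0,\ell).
\]
Since $r^n\delta$ vanishes at $\ell$, we have $\delta<0$ on $[\sigma_0,\ell)$. Then $\lambda'=p\,\delta\le0$ there, and so $k>\lambda\ge\lambda(\ell)>0$ on $[\sigma_0,\ell)$. In particular $\sigma_0=0$. \hfill$\square$

\section{Convex solitons below the critical constant}\label{sec-prolate}

For $c<c_*$ the solutions near the sphere do not oscillate enough for the argument of Section \ref{sec-graphs}. Nevertheless the following holds.

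\begin{theorem}\label{thm-prolate}
For every $c<c_*$ there is a closed embedded soliton in $\mathbb{H}^{n+1}$, invariant under $O(n)\times\mathbb{Z}_2$, which is strictly convex and satisfies $0<k<\lambda$ away from its poles.
\end{theorem}

We now shoot from the equator. For $b>0$ let $\gamma_b$ be the profile that starts at $t=b$, $\theta=\pi/2$ in the direction of $-\partial_\theta$. At $\sigma=0$ we have
\[
\xi=p=y=0,\qquad \nu=\sinh b,\qquad \lambda=\coth b,\qquad k=C\sinh b-(n-1)\coth b .
\]
The initial value $K(0)=C\cosh b-(n-1)\coth^2b$ is strictly increasing in $b$. It tends to $-\infty$ as $b\to0$ and equals $\coth^2t_0>1$ at $b=t_0$. Let $b_1\in(0,t_0)$ be the value for which $K(0)=1$. From now on $b\in[b_1,t_0)$, so that
\[
K(0)\ge1,\qquad \delta(0)=\frac{\zeta(b)}{\sinh b}>0,\qquad y'(0)=\nu(0)\delta(0)>0 .
\]
Let $(0,\sigma_b)$ be the largest interval on which $r$, $\delta$ and $y$ are all positive.

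\begin{lemma}\label{lem-types}
The number $\sigma_b$ is finite. On $(0,\sigma_b)$ we have $0<k<\lambda$ and $\xi,\nu,p>0$, and $K$ and $p$ are strictly increasing. Exactly one of the following occurs:
\begin{itemize}
\item[{\rm (I)}] $r>0$ and $\delta=0$ at $\sigma_b$;
\item[{\rm (II)}] $r>0$ and $y=0$ at $\sigma_b$;
\item[{\rm (III)}] $r\to0$ as $\sigma\to\sigma_b$.
\end{itemize}
The values of $b$ of type {\rm(I)}, and those of type {\rm(II)}, form open subsets of $[b_1,t_0)$. If $b$ is of type {\rm(III)}, then $\gamma_b$ and its reflection generate a soliton as in Theorem \ref{thm-prolate}.
\end{lemma}

\noindent\emph{Proof.} By (\ref{eq2}) and (\ref{eq3}), $p'(0)\ge0$, $K'(0)=0$ and $K''(0)>0$. Hence $K>1$ and $p>0$ for small $\sigma>0$. As long as these two inequalities hold, $k$ and $\lambda$ remain positive, and
\[
K'=Cy+2kp\,\delta>0,\qquad p'=K-1+p^2>p^2 .
\]
So they hold on all of $(0,\sigma_b)$, and $p'>p^2$ shows that $\sigma_b$ is finite. We have $\nu>0$ by (\ref{ode}), and $\xi>0$ because (\ref{eq1}) can be written as
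\begin{equation}\label{xir}
(\xi/r)'=\nu\delta/r .
\end{equation}

The function $r$ decreases. If its limit at $\sigma_b$ is positive, the solution extends beyond $\sigma_b$, and $\delta$ or $y$ vanishes there.

If $\delta(\sigma_b)=0$, then $y=\xi K>0$ and $\delta'=-C\xi k<0$ at $\sigma_b$. If $y(\sigma_b)=0$, then $\delta(\sigma_b)>0$, and $wy$ has decreased somewhere in $(0,\sigma_b)$. By (\ref{key}) and the monotonicity of $p$ we then have $2p^2>1$ at $\sigma_b$, so that $y'(\sigma_b)<0$. Thus the three cases are exclusive, and in the first two the zero is transversal. Since also $y'(0)>0$, continuous dependence on $b$ shows that (I) and (II) are open conditions.

In case (III), $t$ increases and $\theta$ decreases, so $\gamma_b$ is a radial graph that ends at a point of the ray $\theta=0$ different from $o$. The function $H=C\nu$ is bounded, and
\[
0<k<\lambda<\frac{H}{n-1}.
\]
Hence both principal curvatures are bounded. In particular $T$ has a limit at $\sigma_b$. This limit is orthogonal to the axis, because $Nr=\lambda r\to0$.

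Near the end point the hypersurface is therefore the graph of a $C^{1,1}$ function that solves the soliton equation away from one point. The equation is quasilinear and elliptic, so this function is smooth by interior regularity \cite[Theorem 9.19]{GT}. At the pole all the principal curvatures equal $H/n>0$. Reflection across $\theta=\pi/2$ completes the construction. \hfill$\square$

\vspace{3mm}

We must now determine the type at the two ends of $[b_1,t_0)$. The hypothesis $c<c_*$ is used only in the next lemma.

\begin{lemma}\label{lem-near}
If $c<c_*$, then every $b<t_0$ close to $t_0$ is of type {\rm(II)}.
\end{lemma}

\noindent\emph{Proof.} Let $h_0=\sinh t_0$ and $\ell=\pi h_0/2$. As $b\to t_0$, the curve $\gamma_b$ converges on compact subsets of $[0,\ell)$ to the circle $t=t_0$. Along this circle
\[
\nu=h_0,\qquad K=K_*:=\coth^2t_0,\qquad r=h_0\cos\frac\sigma{h_0},\qquad p=\frac1{h_0}\tan\frac\sigma{h_0}.
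\]
By (\ref{threshold}) we have $2K_*>n+2$.

The equations for $\xi'$ and $\delta'$ form a linear system in $(\xi,\delta)$ whose coefficients converge. Hence $\xi/\delta(0)$, $\delta/\delta(0)$ and $y/\delta(0)$ converge to functions $\hat\xi$, $\hat\delta$ and
\[
\hat y=K_*\hat\xi-h_0\,p\,\hat\delta,
\]
with $\hat\xi(0)=0$ and $\hat\delta(0)=1$.

Let $V=\hat y-\hat\xi$. Subtracting the equation for $\xi'$ from (\ref{yprime}), and substituting $\nu p\,\delta=\xi K-y$, we find
\[
(y-\xi)'=\big(C\xi+(n+1)p\big)y+(1-2K)p\,\xi .
\]
The term $C\xi y$ is of order $\delta(0)^2$. In the limit we therefore obtain
\begin{equation}\label{V}
(r^{n+1}V)'=-(2K_*-n-2)\,p\,r^{n+1}\hat\xi,\qquad V(0)=0 .
\end{equation}
As long as $\hat\xi>0$, equation (\ref{V}) gives $V<0$, whence
\[
h_0\,p\,\hat\delta=(K_*-1)\hat\xi-V>0 .
\]
Then $\hat\xi/r$ is increasing by (\ref{xir}). Consequently $\hat\xi$ and $\hat\delta$ are positive on all of $(0,\ell)$. Since $r\to0$ at $\ell$, equation (\ref{V}) shows that $V\to-\infty$ there.

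Suppose that $\hat y\ge0$ on $(0,\ell)$. Then
\[
(\hat\xi/r)'=h_0\,\hat\delta/r\le\frac{K_*}{p}\,(\hat\xi/r),
\]
so $\hat\xi/r$ is bounded near $\ell$. Hence $\hat y=\hat\xi+V\to-\infty$, a contradiction.

Thus $\hat y(\sigma_2)<0$ for some $\sigma_2<\ell$. For $b$ close to $t_0$ we then have $r>0$ and $\delta>0$ on $[0,\sigma_2]$, and $y(\sigma_2)<0$. This means that $b$ is of type (II). \hfill$\square$

\vspace{3mm}

At the other end there is no small parameter. We use instead the following estimate, which holds for all $n\ge2$ and all $c<0$.

\begin{lemma}\label{lem-est}
For $b=b_1$ we have $y>\frac23\,\xi K$ on $(0,\sigma_b)$. In particular, $b_1$ is not of type {\rm(II)}.
\end{lemma}

\noindent\emph{Proof.} On $(0,\sigma_b)$ consider the positive functions
\[
x=\frac{\nu p\,\delta}{\xi K},\qquad \omega=\frac{\xi^2}{\nu^2\delta^2},\qquad \beta=\omega H\delta=\frac{C\xi^2}{\nu\delta}.
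\]
Since $y=\xi K(1-x)$, we have to prove that $x<1/3$. Here $K(0)=1$, so $p'(0)=0$, while $\xi'(0)>0$. Therefore
\begin{equation}\label{init}
x\to0,\qquad \beta\to0,\qquad K\to1\qquad\mbox{as }\sigma\to0 .
\end{equation}

Write $\dot f=\frac{\xi}{\nu\delta}\,f'$. Using $\frac{\xi}{\nu\delta}\,p=\omega xK$ and $C\nu=H$, Proposition \ref{prop-eq} becomes
\begin{gather*}
\frac{\dot\xi}{\xi}=1-\omega xK,\qquad \frac{\dot\nu}{\nu}=\omega k\delta,\qquad \frac{\dot\delta}{\delta}=\omega\,(nxK-Hk),\\
\frac{\dot p}{p}=\frac1x\Big(1-\frac1K\Big)+\omega xK,\qquad \frac{\dot K}{K}=\omega\delta\,\big((1-x)H+2xk\big).
\end{gather*}
We also have the algebraic identities
\[
k(H-\delta)=2k^2+(n-2)K,\qquad H\delta=(n-1)\lambda^2-(n-2)K-k^2,
\]
whose sum is $|A|^2=(n-1)\lambda^2+k^2$. Adding up the logarithmic derivatives, we obtain
\begin{align}
\dot\beta&=\beta\,\Big(2-\omega\big[(n+2)xK-2k^2-(n-2)K\big]\Big),\label{betadot}\\
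\dot x&=1-\frac1K-x-\omega x\,\big[\,|A|^2-x\,(|A|^2+2K)\big].\label{xdot}
\end{align}
Furthermore $2k\le H$, so that
\begin{equation}\label{Kdot}
\dot K\le\beta K .
\end{equation}

Suppose that $x$ reaches the value $1/3$, and let $\sigma_1$ be the first time that it does. On $(0,\sigma_1]$ the bracket in (\ref{betadot}) is at most $\frac43K-2k^2$. Moreover,
\[
\frac43K-2k^2\le\frac27(\lambda^2-k^2)\le\frac27H\delta .
\]
The first inequality holds because the quadratic form $\frac27\lambda^2-\frac43k\lambda+\frac{12}7k^2$ is positive definite, as $\frac{16}9<\frac{96}{49}$. Hence
\begin{equation}\label{betaineq}
\dot\beta\ge2\beta\Big(1-\frac\beta7\Big)\quad\mbox{on }(0,\sigma_1].
\end{equation}

At $\sigma_1$ the bracket in (\ref{xdot}) equals $\frac23(|A|^2-K)$. We have
\[
7(|A|^2-K)-6H\delta=(n-1)\lambda^2+13k^2+(6n-19)K\ge\lambda^2+13k^2-7k\lambda\ge0 .
\]
Since $\dot x(\sigma_1)\ge0$, equation (\ref{xdot}) yields
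\begin{equation}\label{touch}
\frac1K\le\frac23-\frac4{21}\beta=\frac23(1-2s)\quad\mbox{at }\sigma_1,\qquad\mbox{where } s=\frac{\beta(\sigma_1)}7 .
\end{equation}
In particular $s<1/2$.

By (\ref{betaineq}), $\beta$ is increasing wherever it is less than $7$. Since $\beta(\sigma_1)<7/2$, it follows that $\beta<7/2$ on all of $(0,\sigma_1]$. Thus (\ref{Kdot}) and (\ref{betaineq}) give
\[
\frac{\dot K}K\le\frac{\dot\beta}{2(1-\beta/7)}\quad\mbox{on }(0,\sigma_1].
\]
Integrating with the help of (\ref{init}), we get $1/K\ge(1-s)^{7/2}$ at $\sigma_1$. Together with (\ref{touch}) this implies
\[
\frac{(1-s)^{7/2}}{1-2s}\le\frac23 .
\]
On $[0,1/2)$ the left-hand side attains its minimum at $s=3/10$. That minimum is greater than $2/3$, because
\[
(7/10)^7>0.082>(4/15)^2 .
\]
This contradiction proves that $x<1/3$.

If $r(\sigma_b)>0$, then $\xi K>0$ at $\sigma_b$ by (\ref{xir}), and so $y(\sigma_b)>0$. Hence $b_1$ is not of type (II). \hfill$\square$

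\vspace{3mm}

\noindent\emph{Proof of Theorem \ref{thm-prolate}.} Suppose that no $b\in[b_1,t_0)$ is of type (III). By Lemma \ref{lem-types}, this interval is then the disjoint union of two open sets, formed by the values of type (I) and those of type (II). The first contains $b_1$ by Lemma \ref{lem-est}, and the second is non-empty by Lemma \ref{lem-near}. This contradicts connectedness. So some $b$ is of type (III), and Lemma \ref{lem-types} provides the required soliton. \hfill$\square$

\section{Huisken's theorem in space forms}\label{sec-final}

Corollary \ref{cor-oblate} and Theorem \ref{thm-prolate} together give our main result.

\begin{theorem}\label{main}
Let $n\ge2$, and let $c<0$ be different from $c_*=-\frac n2\sqrt{n(n+2)}$. Then $\mathbb{H}^{n+1}$ contains a closed, embedded, strictly convex mean curvature flow soliton for $X=\sinh t\,\partial_t$, with constant $c$, which is not a geodesic sphere. It is diffeomorphic to $\mathbb{S}^n$ and has no umbilical points other than its two poles.
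\end{theorem}

For $n=2$ these surfaces have genus zero, so Brendle's theorem \cite{brendle} has no hyperbolic counterpart either.

To compare the three geometries, it is convenient to fix the soliton constant and let the curvature vary. In the simply connected space form $\bar M^{n+1}(\bar\kappa)$, let $X$ be the closed conformal field that vanishes at a point $o$ and satisfies $\bar\nabla X={\rm Id}$ there. For $\bar\kappa=0$ this is the position vector.

\begin{corollary}\label{cor-forms}
Let $n\ge2$ and $\bar\kappa\ne1/c_*$. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] every closed solution of ${\bf H}=-X^\perp$ in $\bar M^{n+1}(\bar\kappa)$ with nowhere vanishing mean curvature is totally umbilical;
\item[{\rm (ii)}] every closed, embedded, strictly convex solution is totally umbilical;
\item[{\rm (iii)}] $\bar\kappa\ge0$.
\end{itemize}
\end{corollary}

\noindent\emph{Proof.} That (iii) implies (i) is the theorem of Huisken \cite{huisken} for $\bar\kappa=0$, and Theorem 9.2(i) of \cite{ALR} for $\bar\kappa>0$. Clearly (i) implies (ii).

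If $\bar\kappa<0$, multiply the metric by $|\bar\kappa|$. The field $X$ is unchanged and the vector ${\bf H}$ is divided by $|\bar\kappa|$. The equation becomes (\ref{soliton}) in $\mathbb{H}^{n+1}$ with $c=1/\bar\kappa\neq c_*$, and Theorem \ref{main} shows that (ii) fails. \hfill$\square$

\vspace{3mm}

As $\bar\kappa\to0^-$, that is, as $c\to-\infty$, the non-round solitons must degenerate in some way. We finish by identifying their limit.

\begin{proposition}\label{prop-limit}
For each $c<c_*$ choose a soliton given by a value $b$ of type {\rm(III)}. As $c\to-\infty$, on its equator
\[
\frac k\lambda=O(|c|^{-1/2}).
\]
After the metric is multiplied by $|c|$, these solitons converge smoothly on compact sets to the self-shrinking cylinder $\mathbb{S}^{n-1}(\sqrt{n-1})\times\mathbb{R}\subset\mathbb{R}^{n+1}$.
\end{proposition}

\noindent\emph{Proof.} At the equator $(n-1)\coth b<C\sinh b<n\coth b$, so $\lambda(0)^2$ is comparable to $C$. Let $K_0=K(0)$. For the first claim it suffices to show that $K_0=O(\sqrt C)$.

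Suppose instead that $K_0^2/C\to\infty$ along a sequence. We work on the largest initial subinterval of $[0,2/K_0]$ on which $p\le3$. It lies in $[0,\sigma_b)$, because $p\to\infty$ at $\sigma_b$. We say that a function is \emph{almost constant} if its quotient by its initial value tends uniformly to $1$ on this subinterval.

Since $0\le\lambda'\le p\lambda$, the function $\lambda$ is almost constant. Next,
\[
\xi'\le\nu\delta\le\frac{n\lambda^2}{C}=O(1),
\]
so that $\int C\xi\,{\rm d}\sigma=O(C/K_0^2)\to0$. As $0\le K'\le C\xi K$, the functions $w$ and $K$ are almost constant, and hence so are $k$, $H$ and $\nu$.

From $\delta'\le np\,\delta$ we get $\delta\le(1+o(1))\,\delta(0)$. Therefore $\xi\le2\nu(0)\delta(0)\,\sigma$, and
\[
\delta'\ge-C\xi k\ge-3nK_0\,\delta(0)\,\sigma .
\]
So $\delta$ is almost constant too. Finally (\ref{eq2}) gives $p=K_0\sigma+o(1)$, which shows that the subinterval is all of $[0,2/K_0]$.

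Integrating (\ref{key}), we obtain
\[
(wy)(2/K_0)=\frac{(w\nu\delta)(0)}{K_0}\Big(\int_0^2(1-2s^2)\,{\rm d}s+o(1)\Big)<0 .
\]
This contradicts $y>0$ on $(0,\sigma_b)$, and the first claim follows.

Now (\ref{ode}) gives $C\sinh b=(n-1+o(1))\coth b$, that is, $\sqrt C\,b\to\sqrt{n-1}$. In the rescaled metrics, the equation for the profile converges to that of Euclidean self-shrinkers, and the initial data converge to those of the cylinder. Since $t$ increases along the profile, continuous dependence gives the convergence on compact sets. \hfill$\square$

\begin{remark}
Two questions remain open. The first is whether the geodesic sphere is the only closed convex soliton for $c=c_*$, the value at which the elongated examples give way to the flattened ones. The second is whether every closed convex soliton in $\mathbb{H}^{n+1}$ is invariant under a group $O(l)\times O(n+1-l)$, and how many there are for each $c$.
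\end{remark}

\begin{thebibliography}{99}

\bibitem{ALR} L. J. Al\'\i as, J. H. de Lira and M. Rigoli, \emph{Mean curvature flow solitons in the presence of conformal vector fields}, J. Geom. Anal. 30 (2020), 1466--1529. Theorem numbers refer to the 2017 preprint arXiv:1707.07132.

\bibitem{angenent} S. B. Angenent, \emph{Shrinking doughnuts}, in: Nonlinear diffusion equations and their equilibrium states 3, Birkh\"auser, Boston, 1992, 21--38.

\bibitem{brendle} S. Brendle, \emph{Embedded self-similar shrinkers of genus $0$}, Ann. of Math. 183 (2016), 715--728.

\bibitem{CLW} Q.-M. Cheng, J. Lai and G. Wei, \emph{Examples of compact embedded convex $\lambda$-hypersurfaces}, J. Funct. Anal. 286 (2024).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. 175 (2012), 755--833.

\bibitem{CMR} G. Colombo, L. Mari and M. Rigoli, \emph{Remarks on mean curvature flow solitons in warped products}, arXiv:1811.10968.

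\bibitem{DK} G. Drugan and S. J. Kleene, \emph{Immersed self-shrinkers}, Trans. Amer. Math. Soc. 369 (2017), 7213--7250.

\bibitem{fong} F. T.-H. Fong, \emph{Uniqueness and symmetry of self-similar solutions of curvature flows in warped product spaces}, arXiv:2411.08198.

\bibitem{GM} S. Gao and H. Ma, \emph{Self-similar solutions of curvature flows in warped products}, arXiv:1802.03521.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd edition, Springer, Berlin, 1983.

\bibitem{huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{MRSS} L. Mari, J. D. Rocha de Oliveira, A. Savas-Halilaj and R. Sodr\'e de Sena, \emph{Conformal solitons for the mean curvature flow in hyperbolic space}, arXiv:2307.05088.

\end{thebibliography}

\end{document}
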